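# Spatial intermittency and exact scaling laws on a critical line of the coupled sine circle map lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the non-spreading regime of the coupled sine circle map lattice. Simulations have assigned this regime to a universality class distinct from directed percolation (DP), with a laminar length exponent $\zeta\approx1.1$. We prove that the regime contains a line of true critical points, and obtain its exponents exactly. The line is the weak coupling boundary between synchronized solutions and frozen bursts, for $K=1$ and $0<\Omega\le1/200$. Bursts on this line neither move nor infect, but they destroy one another at any distance through their exponential tails. We take independent initial values which avoid a narrow window around the repelling point. The number $W(l)$ of laminar intervals of length $l$ per site, accumulated over time, then obeys $W(l)\le C/l$ and $\sum_{l\le L}W(l)\ge c\log L$. Thus $\zeta=1$. The order parameter decays with exponent $1$ in the same sense, and the dynamic exponent is $z=1$. These values do not depend on $\Omega$ or on the initial distribution.

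## I. Introduction

Spatiotemporal intermittency, the coexistence of laminar regions and bursts, occurs in fluid experiments [1] and in many lattice models. Pomeau proposed that its onset belongs to the DP class [2]. The Chaté–Manneville lattice gave other exponents [3], and the discrepancy was later attributed to travelling coherent structures [4].

The coupled sine circle map lattice has been a central example in this discussion. It shows DP exponents where bursts infect their neighbours [5]. Jabeen and Gupte found a second regime, spatial intermittency (SI), in which bursts are temporally regular and do not infect [6,7]. They fitted the laminar length distribution there to $l^{-\zeta}$ with $\zeta\approx1.1$, and proposed that SI is a separate universality class. Their later work found such fits only near the boundary of the synchronized region, with exponential distributions away from it [8].

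This evidence is numerical, and it does not establish a scaling law. In Ref. [8], an automaton which simply freezes a random pattern of burst density $p=0.0684$ also gives the fit $\zeta\approx1.1$. For independently placed bursts the distribution is exactly $p(1-p)^l$, whose logarithmic slope passes through $-1.1$ near $l=16$. It has therefore remained open whether the non-spreading regime has any true critical behaviour, and with what exponents.

We answer this question on one arc of the boundary. On this arc an isolated burst sits exactly at the discontinuity of the update rule, as in a border collision [9]. The tail of any other burst can push it across. We prove that the resulting decay is scale free, and that the laminar length exponent, the decay exponent and the dynamic exponent all equal $1$.

The closest known mechanism is the annihilation of kinks with exponential interactions [10], together with the related hierarchical coalescence processes [11]. There the closest pair disappears first, and independent intervals remain independent. Here the interaction is retarded, so a burst can be destroyed by a neighbour which has already disappeared, and that method is not available. We use instead a multiscale argument modelled on the extension of arms in percolation [12], and the Ramsey argument of Alon and Feldheim [13].

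Section II introduces the model and the critical line, and Section III states the results. The stability matrix of a single burst is analysed in Section IV. Section V determines when a burst is destroyed by its neighbours and when it survives. The scaling laws are proved in Section VI, and Section VII concludes.

## II. The model and the critical line

### A. Laminar and burst states

The variables $x_i^t\in[0,1)$, $i\in\mathbb Z$, evolve by

$$x_i^{t+1}=(1-\epsilon)f(x_i^t)+\frac\epsilon2\left[f(x_{i-1}^t)+f(x_{i+1}^t)\right]\pmod 1,\qquad f(x)=x+\Omega-\frac K{2\pi}\sin2\pi x .$$

As in the defining equations of Ref. [7], the reduction modulo 1 is made after the coupling. A ring is treated as a periodic configuration. Throughout,

$$K=1,\qquad 0<\Omega\le 1/200,\qquad \Omega\le\epsilon\le1.01\,\Omega .$$

Write $f=\Omega+g$ and $(Av)_i=(1-\epsilon)v_i+\frac\epsilon2(v_{i-1}+v_{i+1})$. The value before reduction is $X_i^{t+1}=\Omega+(Ag(x^t))_i$. If $X_i^{t+1}\ge1$, the site is *reset* to a value in $[0,\Omega)$.

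The function $g$ is increasing, with $g(1-x)=1-g(x)$, $g'(x)=2\sin^2\pi x$ and $g(x)\le\frac{2\pi^2}3x^3$. Put

$$\mathcal L=[0,3\Omega],\qquad \mathcal H=[1-3\Omega,1),\qquad \Gamma=178\,\Omega^2\le0.00445 .$$

On $\mathcal L$ the function $g$ is convex, $g'\le\Gamma$ and $g\le\Gamma\Omega$. The synchronized fixed point $x^\star=\frac1{2\pi}\sin^{-1}2\pi\Omega$ lies in $\mathcal L$. A site is *laminar* if its value is in $\mathcal L$, and is a *burst* otherwise.

An initial condition is *admissible* if none of its values lies in $J=(\frac12-3\Omega,\frac12+3\Omega)$. Random initial values are drawn independently from a law $\mu$ which gives no weight to $J$, and positive weight to every open subinterval of $\mathcal L$ and $\mathcal H$. The uniform law on $[0,1)\setminus J$ is an example. The letters $c,C$ denote positive constants which depend only on $\Omega$ and $\mu$, and may change from line to line.

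**Lemma 1.** *For an admissible initial condition, laminar sites stay laminar. From the time $t_0=\lceil1/\Omega\rceil+1$ onwards, all bursts lie in $[1-\Omega/2,1)$ and no two are adjacent.*

*Proof.* If $x_i\in\mathcal L$, then $X_i\le\Omega+\Gamma\Omega+\epsilon<3\Omega$.

On the intervals $[3\Omega,\frac12-3\Omega]$ and $[\frac12+3\Omega,1-3\Omega]$ we have $|g(x)-x|\ge2.99\,\Omega$. Hence $X_i-x_i\le-0.98\,\Omega$ on the first and $X_i-x_i\ge2.9\,\Omega$ on the second.

If $x_i\in\mathcal H$, then $X_i\ge\Omega+(1-\epsilon)(1-\Gamma\Omega)\ge1-\Omega/2$. If a neighbour is also in $\mathcal H$, then $X_i\ge\Omega+(1-\frac\epsilon2)(1-\Gamma\Omega)>1$, and the site is reset. All sites are thus in $\mathcal L\cup\mathcal H$ after $t_0-1$ steps, and one more step gives the claim. ∎

The bursts are therefore non-infective. Let $T_i$ be the first time at which site $i$ is laminar. The order parameter $m(t)=\mathbb P(T_0>t)$ is non-increasing. We shall often use the fact that the event $\{T_i\le t\}$ depends only on the initial values within distance $t$ of $i$.

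### B. The critical line

Hold $y_0=1$, and define the profile $y_j=y_{-j}\in\mathcal L$ by

$$y_j=\Omega+(Ag(y))_j,\qquad j\ge1 .$$

The right side is an order-preserving contraction with constant $\Gamma$, so the solution exists and is unique. It satisfies

$$1.5\,\Omega\le y_1\le1.51\,\Omega,\qquad \Omega\le x^\star\le y_j\le1.005\,\Omega\quad(j\ge2).$$

Applying the contraction to $\sup_{i\ge j}(y_i-x^\star)$ also gives $y_j-x^\star\le C\Gamma^j$. The updated value at the centre is $1-\sigma$, where

$$\sigma=\epsilon\,[1-g(y_1)]-\Omega .$$

The profile is Lipschitz in $\epsilon$ with constant at most $2$. Hence the difference quotients of $\sigma$ lie between $1/2$ and $2$. Since $\sigma<0$ at $\epsilon=\Omega$ and $\sigma>0$ at $\epsilon=1.01\,\Omega$, there is a unique zero,

$$\epsilon_c(\Omega)=\Omega+\tfrac{9\pi^2}4\Omega^4+O(\Omega^6).$$

We call this curve the critical line.

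## III. The universality class of the critical line

Let $W_t(l)$ be the probability that, at time $t$, the sites $0$ and $l+1$ are bursts and the $l$ sites between them are laminar. The histogram of laminar lengths per site, collected over the whole evolution, is

$$W(l)=\sum_{t\ge0}W_t(l).$$

The escape time $\tau_N$ is the first time at which a ring of $N$ sites is entirely laminar.

**Theorem 1.** *Let $\epsilon=\epsilon_c(\Omega)$.*

*(i) For all $l\ge1$ and $L\ge2$,*
$$W(l)\le\frac Cl,\qquad \sum_{l\le L}W(l)\ge c\log L .$$

*(ii) For all $t\ge2$,*
$$m(t)\le\frac Ct,\qquad \sum_{r\le t}m(r)\ge c\log t .$$

*(iii) We have $\tau_N\le CN$ for every admissible initial condition, and $\mathbb E\,\tau_N\ge cN$ for infinitely many $N$.*

The two bounds in (i) together give $c/l\le W(l)\le C/l$ on a set of lengths of positive lower logarithmic density. No exponent other than $\zeta=1$ is compatible with them. The same holds for (ii). Table I compares these values with earlier ones.

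| | $\zeta$ | decay exponent of $m(t)$ | $z$ |
|---|---|---|---|
| DP, as listed in Ref. [7] | 1.67 | 0.16 | 1.58 |
| SI at stronger coupling, fitted in Ref. [7] | $\approx1.1$ | – | – |
| Critical line, Theorem 1 | **1** | **1** | **1** |

*Table I. Scaling exponents in the coupled sine circle map lattice.*

The next statement confirms that the line separates two phases, and shows that the transition across it is continuous.

**Proposition 2.** *Let $\Delta=\epsilon-\epsilon_c$. If $\Delta<0$, every admissible initial condition is laminar after $C\log(1/|\Delta|)$ steps and converges to $x^\star$. If $\Delta>0$, then*
$$0<\lim_{t\to\infty}m(t)\le \frac{C}{\log(1/\Delta)}.$$

The scope of these results should be kept in mind.

1. The bursts here are frozen. The points tabulated in Ref. [7] have stronger coupling and oscillating bursts. They are not covered, and we do not claim that the present mechanism produces the fits obtained there.
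2. The power law belongs to the histogram accumulated over time. At a single time the tail is exponential, by Eq. (12) below.
3. The initial law omits the window $J$, which is at most 3% of the unit interval.

## IV. Dynamic characterisers of a single burst

### A. The leading eigenvalue

Since $g'(1)=0$, the linearisation about $y$ decouples the two sides of the burst. In this section $A$ is restricted to $j\ge1$. The stability matrix is $A\gamma$, where $\gamma$ is diagonal with entries $\gamma_j=g'(y_j)$. The bounds on $y$ give

$$44.4\,\Omega^2\le\gamma_1\le45.1\,\Omega^2,\qquad 19.7\,\Omega^2\le\gamma_j\le20\,\Omega^2\quad(j\ge2).$$

**Lemma 2.** *There are $\lambda\in[44\Omega^2,46\Omega^2]$, $\rho\in[\Omega/3,\epsilon/2]$ and a positive sequence $\psi$ with $\psi_1=1$ such that*

$$\gamma A\psi=\lambda\psi,\qquad \psi_{j+1}\le\tfrac\epsilon2\psi_j,\qquad c\rho^j\le\psi_j\le C\rho^j .$$

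*Proof.* The operator $\gamma^{1/2}A\gamma^{1/2}$ on $\ell^2$ is symmetric and non-negative. Its norm $\lambda$ lies between $(1-\epsilon)\gamma_1$ and $\gamma_1$. It is a compact perturbation of $g'(x^\star)A$, so its essential spectrum lies below $20\,\Omega^2$. Hence $\lambda$ is an eigenvalue. The matrix is irreducible with non-negative entries, so the eigenvector is positive. Multiplying it by $\gamma^{1/2}$ and normalising gives $\psi$.

The ratios $\rho_j=\psi_{j+1}/\psi_j$ satisfy

$$\frac\epsilon2\left(\frac1{\rho_{j-1}}+\rho_j\right)=\frac\lambda{\gamma_j}-1+\epsilon\in[1.2,\,1.35],\qquad j\ge2 .$$

Thus $\psi$ is convex. As it tends to zero, $\rho_j<1$, and the same equation then gives $\rho_j\in[\Omega/3,\epsilon/2]$.

On this interval the map $\rho_j\mapsto\rho_{j-1}$ is a contraction with constant at most $\epsilon^2$. It differs by $O(\Gamma^j)$ from its limit as $j\to\infty$. Therefore $\rho_j=\rho+O(\Gamma^j)$, where $\rho$ is the fixed point of the limiting map. The bounds on $\psi_j$ follow. ∎

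The decisive quantity is the ratio of the spatial and temporal decay rates. Since $\lambda\le0.23\,\Omega<\rho$,

$$a=\frac{\log\rho}{\log\lambda}\in(0,1),\qquad \rho^j=\lambda^{aj}. \tag{1}$$

The matrix $Q(j,k)=\gamma_jA_{jk}\psi_k/(\lambda\psi_j)$ is stochastic. It defines a nearest-neighbour Markov chain on $j\ge1$. Put $\pi_j(t)=Q^t(j,1)$.

**Lemma 3.** *The quantity $\pi_j(t)$ is non-increasing in $j$. Also $\pi_j(t)\ge\frac12$ if $t\ge3j$ or $j=1$.*

*Proof.* We have $Q(j,j+1)\le\epsilon^2$ for all $j$. For $j\ge2$ we have $0.4\le Q(j,j)\le0.46$, and so $Q(j,j-1)\ge0.53$. Since $Q(j,j+1)+Q(j+1,j)<1$, two copies of the chain can be coupled so that they never cross. This proves the first claim.

Let $Y_t$ equal $2^j$ when the chain is at $j\ge2$, and $0$ when it is at $1$. Then $\mathbb EY_{t+1}\le\frac34\mathbb EY_t+4\epsilon^2$. Hence

$$1-\pi_j(t)\le\tfrac14\mathbb EY_t\le\tfrac14(\tfrac34)^tY_0+4\epsilon^2,$$

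which is less than $\frac12$ in both cases. ∎

### B. The evolution of deviations

Suppose that the origin is a burst. Define

$$u_t=1-x_0^t,\qquad d_t=g(u_t),\qquad w_j^t=g(x_j^t)-g(y_j).$$

The update of the origin is exactly

$$u_{t+1}=\sigma+(1-\epsilon)d_t-\tfrac\epsilon2\,(w_1^t+w_{-1}^t), \tag{2}$$

provided that the right side is positive. Otherwise the origin is reset.

For $j\ne0$, let $v_j^t=x_j^t-y_j$ at laminar sites and $v_j^t=0$ at bursts. Consider $j\ge1$, the other side being symmetric, and put $\eta_j^t=w_j^t-\gamma_jv_j^t$. At laminar sites, convexity gives $0\le\eta_j^t\le C(v_j^t)^2$. At bursts we have $0<\eta_j^t<1$, and $\eta_j^t\ge0.99$ if $t\ge t_0$.

Define the source term $S^t$ by $v^{t+1}=A\gamma v^t+S^t$. Since $|v_j^t|\le3\Omega$,

$$\begin{aligned}
&S_j^t=(A\eta^t)_j-\tfrac\epsilon2d_t\,\mathbf 1[j=1] &&\text{if $j$ is laminar at time $t$},\\
&|S_j^t|\le4\Omega &&\text{if $j$ is a burst at time $t$}.
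\end{aligned} \tag{3}$$

Iterating from time $s$, and using $\psi_k(A\gamma)_{kj}=\lambda\psi_jQ(j,k)$, we obtain

$$\lambda^{-t}v_1^t=\lambda^{-s}\sum_j\psi_jv_j^s\,\pi_j(t-s)+\sum_{r=s}^{t-1}\lambda^{-r-1}\sum_j\psi_jS_j^r\,\pi_j(t-1-r). \tag{4}$$

This identity includes all nonlinear terms. It shows that a burst at distance $j$ which lasts until time $T_j$ acts on the origin with weight of order $\rho^j\lambda^{-T_j}=\lambda^{aj-T_j}$.

## V. The role of neighbouring bursts

We now show that a large total weight destroys the origin, and that a small one allows it to survive.

### A. Annihilation

**Lemma 4.** *There are a constant $\Lambda\ge1$ and an integer $C_1\ge6$ with the following property. Let the initial condition be admissible, and let $n\ge1$ and $\sigma\le\lambda^{C_1n}$. If $T_0>C_1n$, then*

$$\sum_{1\le|j|\le n}\lambda^{a|j|-T_j}\le\Lambda . \tag{5}$$

*In particular $T_j\le a|j|+b$ for these $j$, where $\lambda^{-b}=\Lambda$.*

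*Proof.* Let $t_0\le t\le T_0-2$ and $\sigma\le\lambda^t$. At each time $r\in[t_0,t]$, site $1$ is laminar, and every burst $j\ge2$ has a laminar left neighbour.

Pair the source at such a burst with the term $\frac\epsilon2\eta_j^r$ in the source at $j-1$. By Eq. (3) and Lemmas 2 and 3, the pair contributes at least

$$0.495\,\epsilon\,\psi_{j-1}\pi_{j-1}-4\Omega\,\psi_j\pi_j\ \ge\ \tfrac12\psi_j\pi_j$$

to the inner sum in Eq. (4). All other source terms are non-negative, except for $-\frac\epsilon2d_r$ at site $1$.

Now use Eq. (4) with $s=t_0$ on both sides of the origin. Insert the result in Eq. (2), using $w_{\pm1}\ge\gamma_1v_{\pm1}$. This gives

$$0<u_{t+1}\le\sigma+C\lambda^t+\sum_{r=t_0}^t\lambda^{t-r}d_r-c\lambda^tZ_t, \tag{6}$$

where

$$Z_t=\sum_{r=t_0}^{t-1}\lambda^{-r}\sum_{j\ne0:\ T_j>r}\psi_{|j|}\,\pi_{|j|}(t-1-r).$$

We next bound the terms $d_r$. Lemma 1 gives $u_r\le\Omega/2$, so $d_r\le7u_r^3\le\lambda u_r/20$. If $u_r\le C'(2\lambda)^r$ for $t_0\le r\le t$, the sum in Eq. (6) is at most $\frac{C'}{20}(2\lambda)^{t+1}$. For a sufficiently large constant $C'$, induction therefore gives $u_r\le C'(2\lambda)^r$ throughout. Hence $d_r\le C(8\lambda^3)^r$ and $\sum_r\lambda^{-r}d_r\le C$. Equation (6) becomes

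$$0<\sigma+C\lambda^t-c\lambda^tZ_t, \tag{7}$$

and so $Z_t\le C$.

Suppose that these conditions hold for $t=t_0+s+3n$, where $s\ge1$. If $1\le|j|\le n$ and $\min(T_j,s)>t_0$, then $Z_t$ contains the term with $r=\min(T_j,s)-1$. In that term $\pi_{|j|}\ge\frac12$. The remaining sites have $\min(T_j,s)\le t_0$, and their total weight is bounded. Thus

$$\sum_{1\le|j|\le n}\lambda^{a|j|-\min(T_j,s)}\le\Lambda ,$$

with $\Lambda\ge1$ independent of $n$ and $s$.

Take $s=\lfloor an+b\rfloor+1$. If some $T_j\ge s$, its term alone would exceed $\Lambda$. So the minimum can be dropped. Finally, $t+1\le C_1n$ with $C_1=\lceil t_0+b+6\rceil$, so this choice of $t$ is permitted. ∎

Apply the lemma with $n=\lfloor t/C_1\rfloor$. Whenever $\sigma\le\lambda^t$, and in particular at all times on the critical line, we find that

$$\text{bursts at time $t$ are more than $t/C_1$ apart, and hence } m(t)\le C_1/t . \tag{8}$$

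*Proof of Proposition 2.* Recall that $\sigma/\Delta\in[\frac12,2]$. If $\sigma<0$, Eq. (7) fails once $C\lambda^t<|\sigma|$, which bounds every $T_i$. The dynamics on $\mathcal L$ is then a contraction to $x^\star$.

If $\sigma>0$, Eq. (8) with $t=\lfloor\log\sigma/\log\lambda\rfloor$ gives the upper bound. For positivity, take $x_0^0\in\mathcal H$ and $x_j^0\le\Omega$ for $1\le|j|\le k$. Induction on $t$ gives $x_j^t\le y_j+3\Omega\Gamma^{k-|j|}$ at these sites, whatever the other initial values are. Thus $w_{\pm1}^t\le3\Omega\Gamma^k$. For large $k$, Eq. (2) shows that the origin is never reset. This initial event has positive probability. ∎

### B. Survival

From now on $\epsilon=\epsilon_c$, so that $\sigma=0$. For $\delta<\Omega/2$ and $k\ge2$, we say that the origin carries a *seed* if

$$x_0^0\in(1-\delta,1),\qquad y_1-x_{\pm1}^0\in(\delta/2,\delta),\qquad |x_j^0-y_j|<\delta^2\quad(2\le|j|\le k).$$

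This event has positive probability.

**Lemma 5.** *There is $\delta>0$ such that, for all $k$ and $s$, a seed satisfies $T_0>s$ whenever*

$$\sum_{|j|>k}\lambda^{a|j|-\min(T_j,s)}\le\delta^2 . \tag{9}$$

*Proof.* While the origin is a burst, put $v_0^t=-u_t$ and

$$E_t=\sum_{j\in\mathbb Z}\rho^{|j|}(v_j^t)^2,\qquad B_t=\sum_{j\ne0:\ T_j>t}\rho^{|j|}.$$

The hypotheses give $E_0\le C\delta^2$ and $\sum_{t<s}\lambda^{-t}B_t\le\delta^2$.

At the origin and at laminar sites we have $|w_j^t|\le\Gamma|v_j^t|$ and $v_j^{t+1}=(Aw^t)_j$, with $A$ acting on the full lattice. At other sites $|w_j^t|$ and $|v_j^{t+1}|$ are at most $1$. Jensen's inequality gives $(Aw)^2\le A(w^2)$, and $A$ multiplies the weights $\rho^{|j|}$ by at most $1+\epsilon/(2\rho)\le3$. Hence

$$E_{t+1}\le3\Gamma^2E_t+4B_t\le\tfrac\lambda2E_t+4B_t .$$

Suppose that the origin is a burst at a time $t<s$. The last inequality gives $\sum_{r\le t}\lambda^{-r}E_r\le C\delta^2$. By Eq. (3),

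$$\sum_j\psi_j\max(S_j^r,0)\le C(E_r+B_r).$$

Also $\sum_{j\ge2}\psi_j|v_j^0|\le C\delta^2$. Equation (4), started at time $0$, and the bound $\pi_1\ge\frac12$ now give

$$\lambda^{-t}v_{\pm1}^t\le-\delta/4+C\delta^2 .$$

This is negative for small $\delta$. Then $w_{\pm1}^t<0$, and Eq. (2) shows that the origin is not reset at time $t+1$. Induction completes the proof. ∎

## VI. The scaling laws

Lemmas 4 and 5 show that survival is governed by the lifetimes of neighbours, measured against the line $T_j=a|j|$. Since $a<1$, a neighbour lying below this line dies before any influence from the origin can reach it. The conditions on the two sides of a burst are therefore independent. We now make this precise.

### A. Quiet cones

Fix an integer $h\ge2$ such that $aj+b\le j-1$ for all $j\ge h$. We say that site $i$ has a *quiet cone* of length $n$ on its right if the event

$$G_n^+(i)=\Big\{\sum_{j=h}^n\lambda^{aj-T_{i+j}}\,\mathbf 1[T_{i+j}>aj/2]\le\Lambda\Big\}$$

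occurs. Let $G_n^-(i)$ be its mirror image, and let $q_n$ be their common probability.

On $G_n^+(i)$ we have $T_{i+j}\le aj+b\le j-1$ for $h\le j\le n$. The event is thus determined by the numbers $\min(T_{i+j},j)$. Consequently it depends only on the initial values in $[i+1,\,i+2n-1]$. By Lemma 4, $T_i>C_1n$ implies both $G_n^+(i)$ and $G_n^-(i)$.

**Lemma 6.** *We have $q_n\le C/\sqrt n$.*

*Proof.* Let $n\ge h$ and $s=\lfloor an\rfloor$. By Eq. (8), it suffices to prove that $m(s)\ge c\,q_n^2$. We do this by placing a seed between two quiet cones.

Choose $k$ with $\sum_{|j|>k}\rho^{|j|}\le\delta^2/2$. Choose an integer $D$ with $D-1>a(D+h)+b$, which is possible since $a<1$. Let $i\ge k+2D$ be a constant to be fixed below. Require $G_n^+(i)$, and require the initial values in $(k,i]$ to lie in $[0,\Omega]$, except at the site $i-D$.

The sites in $(i,i+h)$ are not controlled by the cone, and we use the site $i-D$ to remove them. Let $V$ be the event that one of them is a burst at time $D-1$. It depends only on initial values to the right of $i-D$.

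- If $V$ fails, require $x_{i-D}^0\in[0,\Omega]$.
- If $V$ holds, require $x_{i-D}^0\in\mathcal H$.

In the second case, the initial values within distance $D-1$ of $i-D$ lie below the profile $y$ centred there. Monotonicity of $g$ preserves this comparison in the shrinking light cone. Since $g(x)<1$ for $x<1$, and $\sigma=0$, the site $i-D$ is still a burst at time $D-1$.

Any burst then present in $(i,i+h)$ is within distance $D+h$ of $i-D$. Both have lifetimes exceeding $a(D+h)+b$. By Lemma 4, neither can last beyond time $C_1(D+h)$.

In either case, all sites in $[i-D,i+h)$ have lifetimes bounded independently of $i$ and $n$. Their total weight in Eq. (9) is at most $C\rho^i$. The sites from $i+h$ onwards have total weight at most

$$\rho^i\Big(\Lambda+\sum_{j\ge1}\lambda^{aj/2}+\sum_{j>n}\lambda^{a(j-n)}\Big)\le C\rho^i .$$

Fix $i$ so large that these two weights add up to at most $\delta^2/4$.

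The event just constructed depends only on sites to the right of $k$, and has probability at least $c\,q_n$. It is independent of its mirror image and of the seed. Together the three events imply Eq. (9), and hence $T_0>s$. ∎

### B. Laminar windows

Let $\Pi(s,l)$ be the probability that $l$ given consecutive sites are laminar at time $s$. Clearly

$$\Pi(s,l)\ge1-l\,m(s). \tag{10}$$

We also need a bound which remains useful when $l\,m(s)$ is large. The argument is that of Ref. [13].

**Lemma 7.** *For every $M$ there is $c_M\in(0,1)$ such that $\Pi(s,l)\ge c_M$ whenever $s\ge2C_1$ and $l\le Ms$.*

*Proof.* Divide the lattice into blocks of length $\lfloor s/(2C_1)\rfloor\ge s/(4C_1)$. By Eq. (8), two adjacent blocks cannot both contain a burst at time $s$. The state of a block at that time is determined by the initial values in $k_0=8C_1+1$ consecutive blocks.

Put $k_1=\lceil4C_1M\rceil+2$. By Ramsey's theorem there is $k_2$ such that any two-colouring of the $k_0$-element subsets of $\{1,\dots,k_2\}$ has a monochromatic set of size $k_0+k_1-1$.

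Draw $k_2$ independent blocks of initial values. To colour a $k_0$-element subset, concatenate its blocks in increasing order, and record whether the middle block contains a burst at time $s$. Now concatenate the blocks of a monochromatic set. Its $k_1$ central blocks are either all occupied or all laminar at time $s$, and the first alternative is impossible.

Any fixed set of blocks has the same law as a set of consecutive blocks. A union bound therefore gives $\Pi(s,l)\ge\binom{k_2}{k_0+k_1-1}^{-1}$. ∎

### C. The extension of cones

Put

$$n'=\Big\lfloor\frac{an}{2C_1}\Big\rfloor,\qquad s_n=\Big\lfloor\frac{an'}2\Big\rfloor .$$

Let $F_n(i)$ be the event that $G_n^+(i)$ holds and that $T_{i+j}\le s_n$ for $h\le j\le n$. It depends only on the initial values in $[i+1,\,i+n+s_n]$. Its probability is denoted by $p_n$, so that $0<p_n\le q_n$.

Fix $n_*\ge4h$ so large that, for all $n\ge n_*$,

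$$n'\ge h,\qquad an'+b\le \frac{an}2,\qquad s_n\ge\max\Big(2C_1,\frac{a^2n}{8C_1}\Big).$$

For integers $R\ge4C_1/a$ we then have $s_{Rn}\ge an/2$.

**Lemma 8.** *For these $n$ and $R$,*

$$p_{Rn}\ge c_*\,\Pi(s_n,Rn)\,p_n, \tag{11}$$

*where $c_*>0$ does not depend on $n$ or $R$.*

*Proof.* Write $s=s_n$. Let $U$ be the event that all sites in $(n+2s,\,n+2s+Rn]$ are laminar at time $s$. It is independent of $F_n(0)$, so $F_n(0)\cap U$ has probability $\Pi(s,Rn)\,p_n$. On this intersection there are two cases.

*Case 1: every site in $(n,n+2s]$ has lifetime at most $an/2$.* The sites in $(n,Rn]$ then add nothing to the sum defining the cone. All lifetimes in $[h,Rn]$ are at most $an/2\le s_{Rn}$. Hence $F_{Rn}(0)$ holds, and this case has probability at most $p_{Rn}$.

*Case 2: some $i\in(n,n+2s]$ has $T_i>an/2\ge C_1n'$.* By Lemma 4, the events $G_{n'}^\pm(i)$ hold, and $T_{i+j}\le an'+b\le s_{Rn}$ for $h\le j\le n'$.

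For $n'<j\le Rn$, the site $i+j$ lies in the window of $U$, because $n'\ge2s$. Thus $T_{i+j}\le s<aj/2$. It follows that $F_{Rn}(i)$ holds. The burst which obstructs the old cone has therefore supplied a new cone of the required length.

In this case the three events

$$G^+_{\lfloor n/4\rfloor}(0),\qquad G^-_{n'}(i),\qquad F_{Rn}(i)$$

all occur. They depend on initial values in the disjoint ranges $[1,n/2)$, $(n/2,i)$ and $(i,\infty)$. Summing over $i$ and using Lemma 6, the probability of Case 2 is at most

$$2s\;q_{\lfloor n/4\rfloor}\,q_{n'}\,p_{Rn}\le C\,p_{Rn}.$$

Adding the two cases proves Eq. (11). ∎

### D. Proof of Theorem 1

*The order parameter.* The upper bound is Eq. (8). For the lower bound, fix an integer $R\ge4C_1/a$ so large that $c_*/2\ge R^{-1/4}$, and put $n_k=R^kn_*$. Call the scale $k$ *dense* if

$$Rn_k\,m(s_{n_k})>\tfrac12 .$$

If $k$ is not dense, Eqs. (10) and (11) give $p_{n_{k+1}}\ge R^{-1/4}p_{n_k}$. If it is dense, Lemma 7 with $M=8C_1R/a^2$ gives $p_{n_{k+1}}\ge c_MR^{-1/4}p_{n_k}$.

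Let $N_k$ be the number of dense scales below $k$. By Lemma 6,

$$p_{n_*}\,R^{-k/4}\,c_M^{N_k}\le p_{n_k}\le C\,R^{-k/2}.$$

Hence $N_k\ge ck-C$, so a positive fraction of all scales is dense.

Since $m$ is non-increasing, each dense scale contributes

$$\sum_{s_{n_k}/2<r\le s_{n_k}}m(r)\ \ge\ \frac{s_{n_k}}{4Rn_k}\ \ge\ c .$$

These ranges of $r$ are disjoint, because $s_{Rn}\ge an/2\ge2s_n$. Thus $\sum_{r\le t}m(r)\ge c\log t-C$. As $m(0)>0$, the additive constant can be removed by reducing $c$. This proves (ii).

*Laminar lengths, lower bound.* For $t\ge t_0$, every burst is almost surely followed by a finite, non-empty laminar interval. Stationarity gives $\sum_lW_t(l)=m(t)$ and $\sum_l l\,W_t(l)\le1$. Hence

$$\sum_{l\le L}W_t(l)\ge m(t)-1/L .$$

Summing over $t_0\le t\le L$ and using (ii) gives $\sum_{l\le L}W(l)\ge c\log L-C$. Again the additive constant can be removed, since $W(1)>0$.

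*Laminar lengths, upper bound.* By Eq. (8), $W_t(l)=0$ for $t\ge C_1(l+1)$. It therefore suffices to show that $W_t(l)\le C/l^2$ for all $t$, and we may assume that $l\ge20$.

If $t\ge l/10$, both end sites must be bursts at time $\lfloor l/10\rfloor$. These two events are independent, so $W_t(l)\le m(\lfloor l/10\rfloor)^2\le C/l^2$.

Suppose that $1\le t<l/10$. A window of $t$ sites contains at most $C_1$ bursts at time $t$. It therefore contains at least one with probability at least $t\,m(t)/C_1$. Between the end sites we can place at least $l/(6t)$ such windows, separated from each other and from the ends by $2t$ sites. The states of the windows and of the two ends are independent. Hence

$$W_t(l)\le m(t)^2\exp\!\Big(-\frac{l\,m(t)}{6C_1}\Big)\le\frac C{l^2}, \tag{12}$$

where the last step maximises over the value of $m(t)$. Finally, $W_0(l)\le(1-m(0))^l$. This proves (i).

*The escape time.* In a configuration of period $N$, any burst has a copy at distance $N$. Equation (8) gives $\tau_N\le C_1N$.

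By (ii), $m(t)\ge c/t$ for infinitely many $t$. For such a $t$, take $N=3t$. A site of this ring has the same law at time $t$ as a site of the infinite lattice. The mean number of bursts is thus at least $3c$, while Eq. (8) bounds the number by $3C_1$. Therefore $\mathbb P(\tau_N>N/3)\ge c/C_1$, which proves (iii). ∎

## VII. Conclusions

The non-spreading regime of the coupled sine circle map lattice contains a true critical line which does not belong to the DP class. Its laminar length exponent, decay exponent and dynamic exponent are all exactly $1$. The transition across this line is continuous, unlike the jumps reported at stronger coupling [7].

The signature of this behaviour lies in the leading eigenvalue of the stability matrix of a single burst. The eigenvalue and the decay rate of its eigenvector fix the slope $a$ of the cone within which neighbours are harmless. This slope varies with $\Omega$, but the exponents do not. The density adjusts itself: it cannot exceed order $1/t$ because nearby bursts annihilate, and it cannot stay far below this order because isolated bursts survive.

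Several questions remain open. We have not shown that the lower bounds hold at every length and time, or that the window $J$ can be included in the initial distribution. It would also be of interest to find whether periodic bursts show the same exponents when they disappear through a border collision.
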